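\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{\C P^{1}}
\newcommand{\rp}{\R P^{1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}

\begin{document}

\title{Exact real dessins and the topology of inflection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The trajectories of a rational vector field $R(z)\partial_z$ have their inflection points on the curve $\im R'=0$. Its closure in the Riemann sphere is the real dessin of the exact differential $dR$. Shapiro and Tahar asked how exactness constrains this graph. We show that, as a ribbon graph, it can be any planar graph with even valences and at most one circular component. For numerator and denominator of given degrees $k$ and $\ell$, with $k\neq \ell+1$, we classify the connected generic inflection curves up to isotopy. We also find the maximal number of bounded components for every pole divisor. The proofs rest on a gluing operation performed on $R$ rather than on $R'$, so that no residue can appear.
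\end{abstract}

\footnotetext{{\bf MSC-2020 Classification:} 14P25, 30C15, 37F75}

\section{Introduction}

The preimage of the real projective line under a rational function is a graph in the sphere, known as a real dessin. Such graphs are a standard tool in real algebraic geometry, see for instance \cite{NSV}, \cite{Or}. This paper deals with the real dessins of derivatives.

Let $R=Q/P$ be a rational function. A trajectory of the vector field $R(z)\partial_z$ has velocity $R$ and acceleration $R'R$, so its curvature vanishes exactly where $R'$ is real. We set
\[ \Gamma(R):=(R')^{-1}(\rp)\subset\cp, \qquad I(R):=\Gamma(R)\cap\C, \]
and call $I(R)$ the \emph{inflection curve} of $R$. These curves arise in the study of invariant sets of first order differential operators \cite{AHNST}. Shapiro and Tahar \cite{ST} describe them near the poles and near infinity, prove that each bounded component contains a pole, and classify them when $\deg R'\leq 2$. Their Problems 12.2 and 12.5 include the following.

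\begin{Question}\label{qu1}
Which graphs are of the form $\Gamma(R)$? In particular, how does the vanishing of the residues of $R'(z)dz$ restrict the cyclic orders of the half-edges?
\end{Question}

For polynomials there is no residue condition, and every arrangement of disjoint unbounded arcs occurs \cite{EJN}, \cite{MSS}. In general, the Riemann existence theorem produces rational functions with a given dessin, but it gives no control on their residues, and each finite pole imposes one complex equation. We prove that these equations do not restrict the cyclic orders at all.

\begin{Theorem}
A graph in the sphere is isomorphic to some $\Gamma(R)$ as a ribbon graph if and only if its valences are even and at most one of its components is a circle.
\end{Theorem}

Fixing the degrees and the position in the plane leads to a problem in the spirit of \textit{Hilbert's sixteenth problem}, namely \cite[Problem 12.1]{ST}.

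\begin{Question}\label{qu2}
What are the topological types of $I(R)$ for generic $R=Q/P$ with $\deg Q=k$ and $\deg P=\ell$?
\end{Question}

Such a curve has $\ell$ nodes and $2e$ ends, where $e=|k-\ell-1|$ if $k\neq\ell$ and $e=2$ if $k=\ell$. For connected unbounded curves, there is no other constraint.

\begin{Theorem}
Let $k\neq\ell+1$. Every connected plane curve with $\ell$ nodes and $2e$ ends is isotopic to the inflection curve of a generic rational function of degrees $(k,\ell)$.
\end{Theorem}

At the opposite extreme, \cite[Problem 12.4]{ST} asks for the largest number of bounded components when the pole divisor is given. We answer this for all divisors.

\begin{Theorem}
Fix the pole divisor of $R$, with $n\geq1$ distinct finite points. The maximal number of bounded components of $I(R)$ is $n$ if $\infty$ is a pole of $R$, and $n-1$ otherwise.
\end{Theorem}

The first two theorems follow from a more general statement. Call a bounded component \emph{wrapped} if its outer face is adjacent to only one of its other faces. The simplest example is a lima\c{c}on with an inner loop.

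\begin{Theorem}
Every plane graph with even valences, finitely many ends, no oval and no wrapped component is isotopic to an inflection curve whose singular points are exactly the poles.
\end{Theorem}

Our answer to Question \ref{qu2} is not complete. We leave open which curves with a wrapped component occur and, for $k\leq \ell$, which curves with several unbounded components occur. Section \ref{sec:ex} shows that further obstructions exist in both cases.

The proofs place the poles of $R$ at widely different scales, as in Viro's patchworking \cite{Vi}. Degenerations of this kind were applied to Wronskians in \cite{EG}. The preimage of $\rp$ is followed through the degeneration by keeping the critical values away from $\rp$, a principle used for the logarithmic Gau\ss{} map in \cite{La}. The point specific to our problem is that the gluing can be done on primitives, and that the functions $z^a(z-1)^b$ supply all the pieces needed.

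\tableofcontents

\setcounter{Theorem}{0}

\section{Setting and statements}\label{sec:stat}

\subsection{Inflection curves}

Throughout, $R$ is a rational function with non-constant derivative. The set $\Gamma(R)$ does not change if we replace $R$ by $uR+vz+c$ with $u\in\R^\ast$, $v\in\R$ and $c\in\C$. Replacing $R$ by $p^{-1}R(pz+q)$, with $p\in\C^\ast$ and $q\in\C$, moves $\Gamma(R)$ by an affine map. We refer to these operations as \emph{elementary}.

We say that $R$ is \emph{normalized} if $R(\infty)\in\{0,\infty\}$. This can be achieved by adding a constant, and then
\[ R(z)=\lambda z^{\nu}\big(1+O(1/z)\big), \qquad \lambda\in\C^\ast,\quad \nu\in\Z\setminus\{0\}. \]
We write $\nu=\nu(R)$ and $\lambda=\lambda(R)$.

At a point of $\Gamma(R)$ where $R'$ has local degree $d$, the set $\Gamma(R)$ has valence $2d$. Hence a finite pole of $R$ of order $s$ has valence $2s+2$. If $\nu\neq1$, the point $\infty$ lies on $\Gamma(R)$ and has valence $2|\nu-1|$. If $\nu=1$, then $R'=\lambda+O(z^{-2})$, so $\infty$ is a critical point of $R'$ with value $\lambda$.

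\begin{Definition}
The function $R$ is \emph{transversal} if $\im R'\neq0$ at every zero of $R''$ in $\C$, and if $\lambda(R)\notin\R$ in case $\nu(R)=1$. It is \emph{transversal away from $0$} if the same holds with $\C^\ast$ in place of $\C$.
\end{Definition}

For transversal $R$, the singular points of $I(R)$ are exactly the finite poles. Let $R=Q/P$ with $Q$ and $P$ coprime of degrees $k$ and $\ell$. We call $R$ \emph{generic of degrees $(k,\ell)$} if it is transversal, if $P$ has simple roots, and if $\nu(R)=-1$ in case $k=\ell$. These are the genericity conditions of \cite[Sections 4 and 5]{ST}. Such an $R$ has $\nu(R)=k-\ell$ when $k\neq\ell$, so that $I(R)$ has $\ell$ nodes and $2e$ ends, where
\begin{equation}\label{eq:e}
e=|k-\ell-1| \quad\text{if } k\neq\ell, \qquad e=2 \quad\text{if } k=\ell.
\end{equation}
By Lemma \ref{lem:stab} below, the generic functions form an open set on which the topological type of $I(R)$ is locally constant. Imposing further genericity conditions would therefore not change the list of types.

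\subsection{Diagrams}

A \emph{graph} is a non-empty finite topological graph embedded in $\cp$, without isolated points. Loops, multiple edges and components homeomorphic to a circle are allowed. Its \emph{faces} are the components of its complement. Two graphs have the same \emph{ribbon type} if some homeomorphism between them preserves the cyclic order of the half-edges at every point. They are \emph{isotopic} if one is sent to the other by an orientation preserving homeomorphism of $\cp$ fixing $\infty$.

\begin{Definition}
Let $\Gamma$ be a graph with even valences. Its \emph{vertices} are the points of valence at least $4$, together with $\infty$ if $\infty\in\Gamma$. We call $\Gamma$ a \emph{diagram} if each of its components contains a vertex.
\end{Definition}

The sectors between consecutive half-edges at a vertex are the \emph{corners}. Two faces are \emph{adjacent} if they lie on the two sides of an edge. An edge or a component is \emph{bounded} if its closure avoids $\infty$. A \emph{plane curve with $\ell$ nodes and $2e$ ends}, $e\geq1$, is a set $\Gamma\cap\C$, where $\Gamma$ is a graph of valence $2e$ at $\infty$, of valence $4$ at $\ell$ finite points, and of valence $2$ elsewhere.

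\begin{Definition}
Let $K$ be a bounded component of a diagram, regarded as a graph on its own. Its \emph{outer face} is the face of $K$ containing $\infty$. We say that $K$ is \emph{wrapped} if the outer face is adjacent to only one other face of $K$.
\end{Definition}

Up to isotopy, there are two bounded connected diagrams whose only vertex has valence $4$. The \emph{figure eight} has two loops side by side and is not wrapped. The \emph{lima\c{c}on} has two nested loops and is wrapped.

The next lemma collects the elementary restrictions. Its first part is essentially \cite[Proposition 5.4]{ST}.

\begin{Lemma}\label{lem:nec}
The following hold.
\begin{enumerate}
\item[$i)$] Every component of $\Gamma(R)$ contains a pole of $R'$. In particular, $\Gamma(R)$ is a diagram.
\item[$ii)$] If $\nu(R)\leq-1$, no edge of $\Gamma(R)$ has both ends at $\infty$.
\item[$iii)$] If $\infty\notin\Gamma(R)$, the face containing $\infty$ has at least two corners.
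\end{enumerate}
\end{Lemma}

\begin{proof}
On a component without poles, the real-valued function $R'$ would attain a maximum. This is impossible since $R'$ is an open map. A pole of $R'$ is either $\infty$ or a point of valence at least $4$, and $i)$ follows. The function $R'$ is finite and strictly monotone along each open edge, so it cannot tend to $0$ at both ends. This gives $ii)$.

For $iii)$, the face $U$ containing $\infty$ is mapped properly by $R'$ onto a half-plane. The degree is at least $2$ because $\infty$ is a critical point. Counting the preimages of a point of large modulus, we see that this degree is the number of corners of $U$ at poles.
\end{proof}

\subsection{Main results}

\begin{Theorem}\label{thm:ribbon}
A graph $\Gamma$ has the ribbon type of some $\Gamma(R)$ if and only if its valences are even and at most one of its components is a circle. In that case $R$ can be chosen transversal. If moreover $\Gamma$ is connected, an orientation preserving homeomorphism of the sphere sends $\Gamma$ to $\Gamma(R)$.
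\end{Theorem}

\begin{Theorem}\label{thm:conn}
Let $(k,\ell)\neq(0,0)$ be non-negative integers with $k\neq\ell+1$, and let $e$ be given by \eqref{eq:e}. Up to isotopy, the connected inflection curves of generic functions of degrees $(k,\ell)$ are exactly the connected plane curves with $\ell$ nodes and $2e$ ends.
\end{Theorem}

\begin{Theorem}\label{thm:comp}
Let $D=s_1p_1+\dots+s_np_n+s_\infty\infty$, where $n\geq1$, the points $p_i\in\C$ are distinct, $s_i\geq1$ and $s_\infty\geq0$. Among the functions $R$ with pole divisor $D$, the maximal number of bounded components of $I(R)$ is $n$ if $s_\infty\geq1$, and $n-1$ if $s_\infty=0$. It is attained by a transversal function.
\end{Theorem}

\begin{Theorem}\label{thm:real}
Let $\Gamma$ be a diagram without wrapped components.
\begin{enumerate}
\item[$a)$] There is a transversal $R$ with $\nu(R)\geq1$ such that $\Gamma(R)$ is isotopic to $\Gamma$.
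\item[$b)$] Assume that $\infty$ has valence at least $4$ in $\Gamma$ and that $\Gamma\cap\C$ has only one unbounded component. Then there is also such an $R$ with $\nu(R)\leq-1$.
\end{enumerate}
\end{Theorem}

In both parts of Theorem \ref{thm:real}, the valences of $\Gamma$ determine $\nu(R)$ and the orders of the finite poles. No auxiliary pole is used.

\section{Gluing rational functions}\label{sec:glue}

\subsection{Stability}

\begin{Lemma}\label{lem:stab}
Let $K$ be $\cp$ or a closed disc in $\cp$ with smooth boundary, and let $V$ be a finite subset of its interior. Let $f$ be a non-constant meromorphic function near $K$. Assume that $f^{-1}(\rp)$ contains $V$, contains no critical point of $f$ in $K\setminus V$, and is transverse to $\partial K$.

Let $f_t$ be meromorphic functions converging to $f$ as $t\to0$, uniformly near $K$ for the spherical metric. Assume that each $v\in V$ is the limit of points $v_t$ at which $f_t$ has the same value and the same local degree as $f$ has at $v$.

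Then, for small $t$, the set $f_t^{-1}(\rp)\cap K$ contains no critical point of $f_t$ other than the $v_t$. It is the image of $f^{-1}(\rp)\cap K$ under a homeomorphism of $K$ which is close to the identity, is supported near $f^{-1}(\rp)$, and sends each $v$ to $v_t$.
\end{Lemma}

\begin{proof}
Let $v\in V$ have local degree $d$. After composing with a real M\"obius map, we may assume that $f(v)=0$. By Hurwitz's theorem, $v_t$ is the only zero of $f_t$ in a fixed small disc around $v$. There we can write $f=\varphi^d$ and $f_t=\varphi_t^d$, where the $\varphi_t$ are local coordinates converging to $\varphi$. The map $\varphi_t^{-1}\circ\varphi$ identifies the two graphs near $v$.

Outside smaller discs around the points of $V$, the map $f$ is transverse to $\rp$, and so are its restrictions to the boundary circles. As $f_t\to f$ with all derivatives, the same holds for $f_t$, and the two preimages of $\rp$ are $C^1$-close one-dimensional submanifolds. Isotopy extension gives the required homeomorphism.
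\end{proof}

\subsection{Gluing at a vertex}

Let $\Gamma_1$ be a graph through $0$ and $\Gamma_2$ a graph through $\infty$, with the same valence at these two points. Choose a half-edge at each of them. Remove a small disc around $0$ from the first sphere and a small disc around $\infty$ from the second. Glue the remaining discs into an oriented sphere, so that the half-edges are joined in pairs and the two chosen ones are joined together. The point $\infty$ of the new sphere is that of the first one. We denote the resulting graph by $\Gamma_1\#\Gamma_2$.

\begin{Proposition}\label{prop:glue}
Let $A$ and $B$ be normalized rational functions and let $\sigma\in\Z\setminus\{0,1\}$. Assume that $A$ is transversal away from $0$, that $z^{-\sigma}A(z)$ is holomorphic and non-zero at $0$, and that $B$ is transversal with $\nu(B)=\sigma$. Then, for any choice of half-edges, there is a normalized transversal $R$ with $\nu(R)=\nu(A)$ such that $\Gamma(R)$ is isotopic to $\Gamma(A)\#\Gamma(B)$.
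\end{Proposition}

\begin{proof}
Both valences equal $2|\sigma-1|$. Using elementary operations, rotate the two graphs so that the chosen half-edges are tangent to the positive real axis. The leading coefficients of $A$ at $0$ and of $B$ at $\infty$ are then real, and we divide by them. We now have
\[ A(z)=z^\sigma\alpha(z), \qquad B(w)=w^\sigma\beta(1/w), \qquad \alpha(0)=\beta(0)=1, \]
with $\alpha$ and $\beta$ rational. For $t>0$, define
\begin{equation}\label{eq:glue}
R_t(z):=z^\sigma\alpha(z)\beta(t/z)=A(z)\,\beta(t/z)=t^\sigma\alpha(z)\,B(z/t).
\end{equation}
We describe $\Gamma(R_t)$ in three regions.

\emph{The neck.} Differentiating \eqref{eq:glue} gives $R_t'(z)=\sigma z^{\sigma-1}H(z,t/z)$, where
\[ H(x,y):=\alpha(x)\beta(y)+\frac{x\alpha'(x)\beta(y)-y\alpha(x)\beta'(y)}{\sigma}. \]
Since $H(0,0)=1$, we can fix $r>0$ such that $H$ is holomorphic and satisfies
\[ |H-1|<\tfrac12, \qquad |xH_x-yH_y|<\tfrac12|H| \]
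for $|x|,|y|\leq r$. Write $z=\rho e^{i\theta}$. In the annulus $t/r\leq\rho\leq r$, the set $\Gamma(R_t)$ is given by the equations
\begin{equation}\label{eq:arcs}
(\sigma-1)\theta+\arg H(z,t/z)=j\pi, \qquad j\in\Z/2|\sigma-1|\Z,
\end{equation}
where $|\arg H|<\pi/6$. The derivative of the left-hand side with respect to $\theta$ is
\[ \re\frac{zR_t''}{R_t'}=\sigma-1+\re\frac{xH_x-yH_y}{H}, \]
which does not vanish because $|\sigma-1|\geq1$. Hence $R_t''$ has no zero in the annulus, and each equation \eqref{eq:arcs} defines one arc meeting every concentric circle once and transversally.

The same computation with $y=0$ describes $\Gamma(A)$ in $0<|z|\leq r$. With $x=0$ and $y=1/w$, it describes $\Gamma(B)$ in $1/r\leq|w|<\infty$. In both cases the chosen half-edge is the arc $j=0$.

\emph{The outer disc.} Near $\{|z|\geq r\}\cup\{\infty\}$, the factor $\beta(t/z)$ is holomorphic for small $t$, tends uniformly to $1$, and equals $1$ at $\infty$. So $R_t$ has the same poles there as $A$, with the same orders. It is normalized, with the same $\nu$ and $\lambda$ as $A$. The quotient $R_t'/A'$ tends uniformly to $1$ near these poles and near $\infty$, and $R_t'-A'$ tends uniformly to $0$ on the rest of the disc. Thus Lemma \ref{lem:stab} applies to $R_t'\to A'$, with $V$ the set of vertices of $\Gamma(A)$ in this disc.

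\emph{The inner disc.} In the coordinate $w=z/t$ we have
\[ t^{1-\sigma}R_t'(tw)=\frac{d}{dw}\big(\alpha(tw)B(w)\big). \]
Near $\{|w|\leq1/r\}$, the factor $\alpha(tw)$ is holomorphic and tends uniformly to $1$. Hence the right-hand side has the same poles as $B'$, with the same orders, and converges to $B'$. The factor $t^{1-\sigma}$ is real, so Lemma \ref{lem:stab} identifies $\Gamma(R_t)$ with $\Gamma(B)$ in this disc.

On the two boundary circles, the endpoints of the $j$-th arc \eqref{eq:arcs} converge to the $j$-th points of $\Gamma(A)$ and $\Gamma(B)$ respectively. Therefore, for small $t$, the function $R_t$ is transversal and $\Gamma(R_t)$ is isotopic to $\Gamma(A)\#\Gamma(B)$.
\end{proof}

\subsection{Insertion in a face}

\begin{Proposition}\label{prop:ins}
Let $A$ be normalized and transversal, and let $p\in\C\setminus\Gamma(A)$ satisfy $A(p)\neq0$. Let $B$ be transversal with $\nu(B)=1$. For small $t>0$, there are normalized transversal functions $R_t$ with $\nu(R_t)=\nu(A)$ such that
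\begin{enumerate}
\item[$i)$] $\Gamma(R_t)$ is isotopic to the union of $\Gamma(A)$ and of a small copy of $\Gamma(B)$ placed near $p$;
\item[$ii)$] the finite poles of $R_t$ are those of $A$ and the points $p+tq$, for $q$ a finite pole of $B$, with unchanged orders;
\item[$iii)$] $R_t\to A$ locally uniformly away from $p$ and from the poles of $A$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may take $p=0$. The numbers $\mu:=A'(0)$ and $\lambda(B)$ are not real. Replacing $B$ by $uB+vw+c$ with $u,v$ real, we may therefore assume that $B(w)=\mu w+g(w)$ with $g(\infty)=0$. Set
\[ R_t(z):=A(z)\Big(1+\frac{t\,g(z/t)}{A(0)}\Big). \]
Properties $ii)$ and $iii)$ are immediate for small $t$, and
\[ R_t'(z)=A'(z)\Big(1+\frac{t\,g(z/t)}{A(0)}\Big)+\frac{A(z)}{A(0)}\,g'(z/t). \]
Fix $r>0$ small. For all small $t$, we have $|R_t'-\mu|<|\im\mu|$ on $t/r\leq|z|\leq r$, so $\Gamma(R_t)$ avoids this annulus. Likewise, $\Gamma(A)$ avoids $|z|\leq r$ and $\Gamma(B)$ avoids $|w|\geq1/r$.

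On $\{|z|\geq r\}\cup\{\infty\}$, the quotient $R_t/A$ is holomorphic, tends to $1$ and equals $1$ at $\infty$. We apply Lemma \ref{lem:stab} there as in the previous proof. On $|w|\leq1/r$, the function $R_t'(tw)$ converges to $B'(w)$ and has the same poles with the same orders. A second application of Lemma \ref{lem:stab} gives $i)$ and transversality.
\end{proof}

\section{Realization of diagrams}\label{sec:real}

\subsection{The building blocks}

We use two families of graphs with a distinguished point $o$, which we treat as a vertex even if its valence is $2$.

The \emph{edge block} $E(d_1,d_2)$ has two further vertices, of valences $2d_1$ and $2d_2$. They are joined by one edge, and all their other half-edges lead to $o$. The \emph{loop block} $L(d)$, $d\geq2$, has one further vertex, of valence $2d$. It carries one loop, and all its other half-edges lead to $o$.

These descriptions determine the blocks up to orientation preserving homeomorphisms of the sphere respecting the vertices. Indeed, in $L(d)$ the side of the loop not containing $o$ is a face. Take a small disc neighbourhood of the closure of this face, or of the special edge of $E(d_1,d_2)$. Between it and a small disc around $o$ lies an annulus, which the graph crosses along disjoint arcs.

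We realize the blocks by the functions $M(z):=z^a(z-1)^b$ with the following exponents.
\[
\begin{array}{c|l|l|c|c|c|l}
 & \text{block} & \text{range} & a & b & o & \text{other vertices}\\ \hline
(1) & E(d_1,d_2) & d_1,d_2\geq2 & 1-d_1 & 1-d_2 & \infty & 0,\ 1\\
(2) & E(d_1,d_2) & d_1\geq1,\ d_2\geq2 & d_1+d_2 & 1-d_2 & 0 & \infty,\ 1\\
(3) & L(d) & d\geq3 & 1-d & 1 & \infty & 0\\
(4) & L(d) & d\geq2 & d & 1 & 0 & \infty
\end{array}
\]

\begin{Lemma}\label{lem:blocks}
For small $\varepsilon>0$, the graph $\Gamma(e^{i\varepsilon}M)$ is the block indicated in the table. The function $e^{i\varepsilon}M$ is normalized. It is transversal in cases $(1)$ and $(3)$, and transversal away from $0$ in cases $(2)$ and $(4)$.
\end{Lemma}

\begin{proof}
In all cases $a+b\notin\{0,1\}$, so $M$ is normalized with $\nu(M)=a+b\neq1$. We have
\[ M'(z)=z^{a-1}(z-1)^{b-1}\big((a+b)z-a\big). \]
The poles of $M'$ are the points in the last column, with orders $d_1,d_2$ or $d$. Let $N$ be the degree of $M'$. Its zeros are $o$, of order $N-1$, and the simple zero $z_0:=a/(a+b)$. The remaining critical points of $M'$ thus have values in $\C^\ast$. These values are not real after multiplication by $e^{i\varepsilon}$, which proves the claims on transversality.

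The function $e^{i\varepsilon}M'$ is strictly monotone on each edge, so the $2N-2$ half-edges at $o$ all lead to poles. The poles have $2N$ half-edges in total. Hence exactly one edge has both ends at poles. This settles cases $(3)$ and $(4)$.

In cases $(1)$ and $(2)$, it remains to see that this edge is not a loop. Let $J$ be the interval $(0,1)$ in case $(1)$ and $(1,\infty)$ in case $(2)$. It joins the two poles. We compute
\[ M''(z)=z^{a-2}(z-1)^{b-2}\big(a(a-1)(z-1)^2+2ab\,z(z-1)+b(b-1)z^2\big). \]
The last factor is a quadratic form in $(z-1,z)$ with discriminant $4ab(a+b-1)$, which is negative in both cases. So $M''$ has no zero on $J$, and $M'$ maps $J$ diffeomorphically onto $\R$.

The inverse of this diffeomorphism extends holomorphically to a neighbourhood of $\R$ in $\C$. By the normal form of $M'$ at its poles, this neighbourhood can be taken to contain the sets $\{|y|>C,\ \pm\re y>0\}$ for some $C$. It then contains the line $e^{-i\varepsilon}\R$ for small $\varepsilon$. The image of this line is an edge of $\Gamma(e^{i\varepsilon}M)$ which passes through $z_0$ and joins the two poles.
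\end{proof}

\subsection{Connected diagrams}

We simplify a diagram $\Gamma$ by two moves: contracting an edge with distinct endpoints, and deleting an \emph{empty loop}. The latter is a loop bounding a face which is a disc, has a single corner and does not contain $\infty$.

In either case, let $\Delta$ be a small disc neighbourhood of the closed edge or of the closed face. Collapsing $\Delta$ to a point gives the simplified graph $\Gamma'$. Collapsing the complement of $\Delta$ to a point $o$ gives an edge block or a loop block. Hence, for a suitable choice of half-edges,
\[ \Gamma=\Gamma'\#(\text{block}) \quad\text{if }\infty\notin\Delta, \qquad \Gamma=(\text{block})\#\Gamma' \quad\text{if }\infty\in\Delta. \]
We say that $R$ \emph{realizes} $\Gamma$ if $R$ is normalized and transversal and $\Gamma(R)$ is isotopic to $\Gamma$.

\begin{Lemma}\label{lem:moves}
Let $\Gamma'$ be obtained from $\Gamma$ by one move, and let $S$ realize $\Gamma'$.
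\begin{enumerate}
\item[$i)$] Suppose the move contracts a bounded edge, or deletes an empty loop at a finite vertex of valence at least $6$. Then $\Gamma$ is realized by some $R$ with $\nu(R)=\nu(S)$.
\item[$ii)$] Suppose the move contracts an edge ending at $\infty$, or deletes an empty loop at $\infty$ where $\infty$ has valence at least $4$. If $\nu(S)\geq2$, then $\Gamma$ is realized by some $R$ with $\nu(R)\geq2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $v$ be the point of $\Gamma'$ obtained by collapsing $\Delta$, and let $2m$ be its valence. In the notation of the table, $m=d_1+d_2-1$ or $m=d-1$.

In case $i)$ we have $m\geq2$. Since $S$ is transversal, $v$ corresponds to a pole of $S$ of order $m-1$, which we translate to $0$. The blocks $(1)$ and $(3)$ have $\nu=a+b=1-m$. We apply Proposition \ref{prop:glue} with $A=S$, $B=e^{i\varepsilon}M$ and $\sigma=1-m\leq-1$.

In case $ii)$ we have $v=\infty$ and $\nu(S)=m+1$. The blocks $(2)$ and $(4)$ vanish at $0$ to order $a=m+1$, and have $\nu=a+b\geq2$. We apply Proposition \ref{prop:glue} with $A=e^{i\varepsilon}M$, $B=S$ and $\sigma=m+1\geq2$.
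\end{proof}

\begin{Proposition}\label{prop:conn}
Theorem \ref{thm:real} holds for connected diagrams.
\end{Proposition}

\begin{proof}
In each case we reduce $\Gamma$ to a diagram realized by an explicit function. Lemma \ref{lem:moves} then undoes the moves one at a time.

\emph{Part $a)$ when $\infty\in\Gamma$.} As long as there is a finite vertex, some edge joins $\infty$ to a finite vertex, and we contract it. We are left with loops at $\infty$. As long as there are at least two of them, one is empty, and we delete it. We end with a single loop, which is realized by $R=z^2$. All the moves are those of Lemma \ref{lem:moves} $ii)$.

\emph{Part $a)$ when $\infty\notin\Gamma$.} Let $U$ be the outer face. As $\Gamma$ is not wrapped, there are edges $e_1$ and $e_2$ separating $U$ from two distinct other faces $U_1$ and $U_2$. An edge with different faces on its two sides lies on a cycle. So $\Gamma\setminus e_1$ is connected. In this graph, $e_2$ still has different faces on its two sides, so $\Gamma\setminus(e_1\cup e_2)$ is connected as well.

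Contract a spanning tree avoiding $e_1$ and $e_2$. We obtain loops at a single vertex, with $e_1$ and $e_2$ still on the boundary of the outer face. If there is a third loop, its bounded side contains neither $e_1$ nor $e_2$. An innermost loop in the closure of that side is empty, and we delete it. Repeating this, we end with the figure eight $e_1\cup e_2$. It is realized by $R=iz+1/z$, whose inflection curve is the lemniscate $\im z^{-2}=1$. All the moves are those of Lemma \ref{lem:moves} $i)$.

\emph{Part $b)$.} Let $2e\geq4$ be the valence of $\infty$. Here $\Gamma\cap\C$ is connected with $2e$ ends, so it contains a vertex and there is no loop at $\infty$. Contract bounded edges until only one finite vertex is left. It is joined to $\infty$ by $2e$ edges, and its other edges are loops. The bounded side of a loop contains only loops, so we can delete them all, starting with innermost ones. Before each deletion the valence is at least $2e+2\geq6$. We end with $2e$ rays, which are realized by $R=z^{1-e}$. All the moves are again those of Lemma \ref{lem:moves} $i)$.
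\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Number the components $K_0,\dots,K_N$ of $\Gamma$ so that the component through $\infty$, if any, is $K_0$, and so that no bounded component encloses an earlier one. Proposition \ref{prop:conn} realizes $K_0$ with $\nu$ of the required sign. It also realizes each $K_j$ with $j\geq1$, necessarily with $\nu=1$.

Assume that $A$ realizes $\Gamma_{j-1}:=K_0\cup\dots\cup K_{j-1}$. The union of $K_j$ and its bounded faces has a disc neighbourhood in $U\setminus\{\infty\}$, for some face $U$ of $\Gamma_{j-1}$. Any two orientation preserving embeddings of a closed disc in the connected surface $U\setminus\{\infty\}$ differ by a compactly supported isotopy. So the isotopy type of $\Gamma_j$ is determined by $U$ and by the isotopy type of $K_j$. Apply Proposition \ref{prop:ins} at a point $p$ of the corresponding face of $\Gamma(A)$ with $A(p)\neq0$. This realizes $\Gamma_j$ without changing $\nu$, and we conclude by induction.
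\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ribbon}]
The valences of $\Gamma(R)$ are even, and by Lemma \ref{lem:nec} $i)$ a circular component must pass through $\infty$. So the conditions are necessary.

Conversely, let $K$ be a component of $\Gamma$ which is not a circle. It has $v\geq1$ points of valence at least $4$, joined by at least $2v$ edges. By Euler's formula it has at least three faces. The dual graph is connected, so some face is adjacent to two others. Move $K$ by a rotation of the sphere so that this face contains $\infty$. Then $K$ is not wrapped.

Place copies of all these components in disjoint discs of the upper half-plane, and add $\rp$ if $\Gamma$ has a circular component. The result is a diagram with the ribbon type of $\Gamma$ and without wrapped components. Theorem \ref{thm:real} $a)$ realizes it. If $\Gamma$ is connected, each step is an orientation preserving homeomorphism of the sphere, which gives the last assertion.
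\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
We saw in Section \ref{sec:stat} that a generic inflection curve has $\ell$ nodes and $2e$ ends. Conversely, take a connected curve with these numbers. As $e\geq1$, its closure $\Gamma$ is a diagram without bounded components. Any function realizing $\Gamma$ has exactly $\ell$ finite poles, all simple.

If $k\geq\ell+2$, Theorem \ref{thm:real} $a)$ gives such a function with $\nu=e+1=k-\ell$. If $k<\ell$, then $e\geq2$ and Theorem \ref{thm:real} $b)$ gives a normalized one with $\nu=1-e=k-\ell$. In both cases the numerator has degree $k$. If $k=\ell$, part $b)$ gives a normalized function with $\nu=-1$, and we add a non-zero constant to it.
\end{proof}

\begin{Remark}
The case $k=\ell+2$ is that of a vector field with neither a zero nor a pole at $\infty$. The connected types are then the $4$-valent maps on the sphere with $\ell$ vertices and one marked edge. By Tutte's formula \cite{Tu} and the medial construction, the number of such maps with a marked \emph{oriented} edge is
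\[ T_\ell=\frac{2\cdot3^\ell\,(2\ell)!}{\ell!\,(\ell+2)!}. \]
So the number of isotopy types of connected generic inflection curves of degrees $(\ell+2,\ell)$ lies between $T_\ell/2$ and $T_\ell$, and has order $12^\ell\ell^{-5/2}$.
\end{Remark}

\section{The number of bounded components}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
The bounded components of $I(R)$ are the components of $\Gamma(R)$ avoiding $\infty$. By Lemma \ref{lem:nec} $i)$, each contains one of the $p_i$, so there are at most $n$ of them. If $s_\infty=0$, then $R'(\infty)=0$. In that case $\infty$ lies on a component of $\Gamma(R)$, which must also contain one of the $p_i$. This leaves at most $n-1$ bounded components.

To attain these bounds, choose $q\in\C\setminus\{p_1,\dots,p_n\}$ and start from
\[ A=\lambda(z-q)^{s_\infty} \quad\text{if } s_\infty\geq2, \qquad A=\lambda(z-p_n)^{-s_n}\quad\text{if } s_\infty=0. \]
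For generic $\lambda\in\C^\ast$, the function $A$ is transversal, and the points $p_i$ which are not poles of $A$ lie neither on $\Gamma(A)$ nor among the zeros of $A$. If $s_\infty=1$, start instead from $A=i(z-q)+\delta(z-p_n)^{-s_n}$ with $\delta>0$ small. This function has the same properties, and $I(A)$ is a single bounded component.

The function $B_i(w):=iw+w^{-s_i}$ is transversal with $\nu=1$, and its only finite pole is $0$. Its dessin is bounded, and connected by Lemma \ref{lem:nec} $i)$. Using Proposition \ref{prop:ins}, insert $B_i$ successively at each point $p_i$ which is not yet a pole. By property $iii)$, the hypotheses at the remaining points persist. By properties $i)$ and $ii)$, each step adds one bounded component and a pole of order $s_i$ located exactly at $p_i$. The final function is transversal, has pole divisor $D$, and has the announced number of bounded components.
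\end{proof}

\section{Examples}\label{sec:ex}

The first two examples show that neither hypothesis on the components in Theorem \ref{thm:real} can simply be dropped. The third shows that wrapped components nevertheless exist.

\subsection{Derivatives of degree three}

We list the isotopy types of $I(R)$ for transversal $R$ with $\deg R'=3$. This is the transversal case of \cite[Problem 12.3]{ST}. Finite poles of $R'$ have order at least $2$, so there are three families, see \cite[Proposition 9.3]{ST}.

If $R'$ is a polynomial, $I(R)$ consists of three disjoint arcs. Either one of them separates the other two or none does. Both types occur by Theorem \ref{thm:real}.

If $R'$ has a finite triple pole, then $\nu\in\{1,-1,-2\}$ and there is a single finite vertex, of valence $6$. Lemma \ref{lem:nec} leaves four possibilities: three loops side by side; two loops side by side with a third inside one of them; one loop and four rays; six rays. All four occur by Theorem \ref{thm:real}.

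In the remaining family $(k,\ell)=(3,1)$, and an affine change of variable gives
\[ R'(z)=c+\mu\,(2z+z^{-2}), \qquad c\in\C,\quad\mu\in\C^\ast. \]
There are three candidate diagrams: a line with a kink, a line and a disjoint figure eight, and a line and a disjoint lima\c{c}on. The first two occur by Theorem \ref{thm:real}. We claim that the third does not.

The finite critical values $c+3\mu\omega$, $\omega^3=1$, are the vertices of an equilateral triangle. This triangle determines $R'$ up to a rotation of $z$, and $R$ is transversal when no vertex is real. Let $j$ be the number of vertices in the upper half-plane. Replacing $R$ by $-R$, we may assume that $j\leq1$. The triangles with $j=0$ form a connected set. So do those with $j=1$: if $c+3\mu$ is the upper vertex, then $\arg\mu$ ranges over $(\pi/6,5\pi/6)$, and for each $\mu$ the number $\im c$ ranges over a non-empty interval. By Lemma \ref{lem:stab} there are at most two types, which proves the claim.

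\subsection{Degrees $(0,2)$}

After an elementary operation, $R=\lambda/(z^2-1)$. The generic curve has two nodes and six ends. By Lemma \ref{lem:nec} $ii)$, it has exactly one bounded edge. As $R'$ is odd, this edge is invariant under $z\mapsto-z$, so it joins the two poles. Hence $I(R)$ is connected. The disjoint union of a cross and a line with a kink has the same numbers of nodes and ends, but it does not occur in these degrees.

\subsection{Wrapped components}

\begin{Proposition}
Every bounded connected diagram is isotopic to a component of some inflection curve.
\end{Proposition}

\begin{proof}
Contracting a spanning tree and deleting empty loops reduces the diagram to a figure eight or to a lima\c{c}on. Lemma \ref{lem:moves} $i)$ undoes these moves in the presence of other components as well, since each move is undone in a small disc around a vertex. So it suffices to find a lima\c{c}on among the components of $\Gamma(R)$ for some transversal $R$.

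On $\Omega:=\{|\zeta|>1\}\cup\{\infty\}$, consider
\[ w(\zeta):=\frac14+\zeta\Big(1+\frac1\zeta\Big)^{3/2}\Big(1-\frac1\zeta\Big)^{1/2}, \qquad \psi(\zeta):=\zeta+\frac54+\frac1{2\zeta}. \]
The first function is the Schwarz--Christoffel map from $\Omega$ onto the complement of two segments issuing from $1/4$ in the directions $e^{\pm i\pi/4}$. The second maps $\Omega$ conformally onto the exterior of an ellipse with centre $5/4$ and real semi-axis $3/2$. This ellipse surrounds $0$. Therefore $z:=1/\psi$ maps $\Omega$ conformally onto a bounded simply connected domain $U\ni0$.

Both $w$ and $\psi$ equal $\zeta+5/4+O(1/\zeta)$. As a function of $z$, we thus have $w=1/z+O(z)$, and
\[ f:=i\big(w^2-\tfrac1{32}\big)=\frac{i}{z^2}+h(z) \]
with $h$ holomorphic in $U$. The set $f^{-1}(\rp)$ corresponds to the closure of the hyperbola $\re w^2=1/32$, which is smooth in the $w$-plane. On the two segments we have $\re w>0$ and $\re w^2\geq1/16$, so they lie in the face bounded by the right branch alone. Hence $f^{-1}(\rp)$ is a compact subset of $U$ made of two loops, and its outer face has a single corner. It is a lima\c{c}on.

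Choose a closed smooth disc $K\subset U$ containing it in its interior. By Runge's theorem, approximate $h$ near $K$ by a polynomial $p$. Adding a small constant to $p$, we may assume that $i/z^2+p$ has no finite real critical value. This function is the derivative of a transversal rational function $R$, and $\Gamma(R)\cap K$ is a lima\c{c}on by Lemma \ref{lem:stab}.
\end{proof}

\end{document}
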